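# Convergence rates of the $(\alpha,\Gamma)$-descent for every value of $\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(\alpha,\Gamma)$-descent of Daudel, Douc and Portier minimises an $\alpha$-divergence over mixing measures. Its known $O(1/N)$ rate requires a bounded gradient and a log-convex $\Gamma$, which excludes the Power Descent with $\alpha<1$. We first prove an explicit $O(1/N)$ bound with no assumption on the gradient and under a strictly weaker curvature condition, which the Power Descent meets for all $\alpha\ge0$. We then remove the curvature condition for dominated kernels. For every real $\alpha$, the objective converges to its infimum, and the error is $o(1/N)$ as soon as a minimiser has finite relative entropy. Finally, we show that domination cannot be replaced by boundedness of the gradient: for every $\alpha<-1$, the Power Descent can then be polynomially slower than $1/N$.

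## 1 Introduction

Variational Inference replaces an intractable posterior density by the closest member of a tractable family. Daudel, Douc and Portier [1] take the family of all mixtures $\int\mu(d\theta)k(\theta,\cdot)$, measure closeness by an $\alpha$-divergence, and update $\mu$ by multiplying it by a transform $\Gamma$ of the gradient. Their main convergence result [1, Theorem 2] is an $O(1/N)$ rate, valid when the gradient is bounded and $\log\Gamma$ is convex. It does not apply to the algorithm that performs best in their experiments, the Power Descent with $\alpha<1$. For that algorithm, [1, Theorem 4] shows that the limit is optimal *if the iterates converge*.

Related work falls into three groups.

(i) For finite mixtures with linearly independent components, Daudel and Douc [2] proved that the Power Descent converges when $\alpha<1$, and pointed out that a rate is missing. The range of monotone learning rates was enlarged in [3].

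(ii) With $\alpha=0$, unit learning rate and no shift ($\kappa=0$ below), the Power Descent is the EM algorithm for mixture weights, whose $O(1/N)$ rate is known [5, 6, 7].

(iii) On a finite simplex and with no shift, it is a multiplicative gradient method, as studied in [4, 8, 9, 10]. The closest result is that of Chu and Li [9]. In this setting it gives a last-iterate $O(1/N)$ rate for $\alpha\ge0$ and suitable learning rates. For $\alpha<0$ their smoothness parameter is in general larger than one, and their theorem then requires a form of strong convexity.

To our knowledge, no general rate was available for $\alpha<0$, even for finite mixtures, and on an infinite parameter space convergence itself was open. We proceed as follows.

- Section 2 sets up the problem.
- Section 3 contains the upper bounds. Theorem 1 extends [1, Theorem 2] to unbounded gradients and to a larger class of transforms. Theorem 2, our main result, treats every $\alpha$ with no convexity condition on $\Gamma$. It removes the convergence hypothesis from [1, Theorem 4] and supplies the rate missing in [2].
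- Section 4 gives lower bounds, which show that negative values of $\alpha$ do behave differently.

## 2 Formulation of the optimisation problem

Let $\nu$ be a $\sigma$-finite measure on $\mathsf Y$, and let $k$ be the density with respect to $\nu$ of a Markov kernel from $\mathsf T$ to $\mathsf Y$. Write $\mathrm M_1(\mathsf T)$ for the probability measures on $\mathsf T$, and $\mu k=\int\mu(d\theta)k(\theta,\cdot)$. As in [1], the unnormalised target $p$ and the kernel satisfy:

**(H1)** $k>0$, $p>0$ and $P:=\int p\,d\nu<\infty$.

For $\alpha\in\mathbb R$, let $f_\alpha\ge0$ be defined on $(0,\infty)$ by $f_\alpha''(u)=u^{\alpha-2}$ and $f_\alpha(1)=f_\alpha'(1)=0$. The objective and its gradient are
$$
\Psi(\mu)=\int f_\alpha\Big(\frac{\mu k}{p}\Big)p\,d\nu,\qquad b_\mu(\theta)=\int k(\theta,\cdot)\,f_\alpha'\Big(\frac{\mu k}p\Big)d\nu .
$$
Throughout, $\mu_1$ is an initial measure with $\Psi(\mu_1)<\infty$, and $\Psi^\star=\inf_{\zeta\ll\mu_1}\Psi(\zeta)$.

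Set $\beta=1-\alpha$, $x_+=\max(x,0)$ and $E_a(x)=(e^{ax}-1)/a$, with $E_0(x)=x$. Then $f_\alpha'(u)=-E_\beta(-\log u)$. Suppose that $\Psi(\mu)<\infty$. Since $uf_\alpha'(u)=\alpha f_\alpha(u)+u-1$, the function $b_\mu$ is $\mu$-integrable and
$$
\mu(b_\mu)=\alpha\Psi(\mu)+1-P. \tag{1}
$$
Define $t_\mu$ ($\mu$-a.e.), $\mathcal L(\mu)$ and $F(\mu)$ by
$$
b_\mu=-E_\beta(t_\mu),\qquad \mu(b_\mu)=-E_\beta(\mathcal L(\mu)),\qquad F(\mu)=e^{\beta\mathcal L(\mu)}=\int(\mu k)^\alpha p^\beta d\nu .
$$
Thus $e^{t_\mu(\theta)}$ is the power mean of order $\beta$ of $p/\mu k$ under $k(\theta,\cdot)$, and $e^{\mathcal L(\mu)}$ is the power mean of order $\beta$ of $e^{t_\mu}$ under $\mu$. The number $\mathcal L(\mu)$ is the Rényi bound of [14].

Finally, let $R=-\mathcal L/\alpha$ if $\alpha\neq0$ and $R=\Psi/P$ if $\alpha=0$. Up to an additive constant, $R$ is a rescaled Rényi divergence. With $\delta=R(\mu)-R(\zeta)$, identity (1) gives
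$$
\mathcal L(\zeta)-\mathcal L(\mu)=\alpha\delta,\qquad \Psi(\mu)-\Psi(\zeta)=F(\mu)E_{\alpha\beta}(\delta). \tag{2}
$$
So $R$ and $\Psi$ order measures in the same way, and $\Psi(\mu)-\Psi(\zeta)\le\max(F(\mu),F(\zeta))\,\delta$ when $\delta\ge0$.

## 3 The $(\alpha,\Gamma)$-descent

### 3.1 The algorithm

Given a positive function $\Gamma$ and $\kappa\in\mathbb R$, the descent of [1] is
$$
\mu_{n+1}=\mathcal I(\mu_n),\qquad \mathcal I(\mu)(d\theta)\propto\mu(d\theta)\,\Gamma(b_\mu(\theta)+\kappa)=\mu(d\theta)\,e^{\ell(t_\mu(\theta))},
$$
where $\ell(t)=\log\Gamma(\kappa-E_\beta(t))$. We consider $\ell$ on an interval $\mathsf I$ such that $t_\mu\in\mathsf I$ $\mu$-a.e. whenever $\Psi(\mu)<\infty$. Then $\mathcal L(\mu)\in\mathsf I$ as well.

**(H2)** On $\mathsf I$, the function $\ell$ is $C^1$ with $0<\ell'\le1$, and $\log\ell'$ is Lipschitz, with slopes in $[\rho_-,\rho_+]$ where $\rho_+\ge0$.

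The inequality $\ell'\le1$ is exactly the monotonicity inequality (A2) of [1]. We put $\Lambda=\rho_++\alpha_+$.

**Example 1 (Power Descent).** Let $\alpha\ne1$, $\eta\in(0,1]$, $c=(\alpha-1)\kappa\ge0$ and $\Gamma(v)=[(\alpha-1)v+1]^{\eta/\beta}$. Then
$$
\ell(t)=\frac\eta\beta\log(e^{\beta t}+c),\qquad \ell'(t)=\frac{\eta}{1+ce^{-\beta t}},\qquad(\log\ell')'(t)=\frac{\beta c}{e^{\beta t}+c}.
$$
Hence (H2) holds on $\mathsf I=\mathbb R$, with $\rho_-=\min(0,\beta)$ and $\rho_+=\beta_+$.

### 3.2 Monotonicity

We need a quantitative form of [1, Theorem 1] that also controls the normalising constant. Fix $\mu$ with $\Psi(\mu)<\infty$, and set
$$
X=t_\mu-\mathcal L(\mu),\qquad U(x)=\ell(\mathcal L(\mu)+x)-\ell(\mathcal L(\mu)),\qquad z=\log\mu(e^{U(X)}),
$$
$$
h(x)=\int_0^{U(x)}e^uE_\beta(x-u)\,du .
$$
Note that $\mu(E_\beta(X))=0$. Also $h\ge0$, because $U(x)$ lies between $0$ and $x$.

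**Lemma 1.** *Assume (H1) and (H2). Then $z$ is finite, and*
$$
\Psi(\mu)-\Psi(\mathcal I(\mu))\ge F(\mu)e^{-\alpha z}\big[\mu(h(X))+f_\alpha(e^z)\big]\ge0, \tag{3}
$$
$$
z\le\Lambda\,[R(\mu)-R(\mathcal I(\mu))]. \tag{4}
$$

*Proof.* By the monotonicity of power means, $\mu(e^{t_\mu})\le e^{\mathcal L(\mu)}$ if $\beta\ge1$, and $\mu(e^{t_\mu})\le P$ if $\beta\le1$. Since $e^{U(X)}\le1+e^X$, $z$ is finite.

*Proof of (3).* Let $q=\mu k$ and $w=e^{U(X)-z}$. As in [1], Jensen's inequality gives
$$
\Psi(\mathcal I(\mu))\le\iint\mu(d\theta)k(\theta,\cdot)\,\frac pq\, f_\alpha\Big(\frac{w(\theta)q}p\Big)d\nu .
$$
We have $\frac pq[f_\alpha(q/p)-f_\alpha(wq/p)]=\int_0^{\log w}e^uE_\beta(\log(p/q)-u)\,du$. Using $E_\beta(x+x')=E_\beta(x)+e^{\beta x}E_\beta(x')$ and $\mu(w)=1$, we obtain
$$
\Psi(\mu)-\Psi(\mathcal I(\mu))\ge\mu\Big[\int_0^{\log w}e^uE_\beta(t_\mu-u)\,du\Big]=F(\mu)e^{-\alpha z}\mu\Big[\int_z^{U(X)}e^vE_\beta(X-v)\,dv\Big].
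$$
Since $\mu(E_\beta(X-v))=E_\beta(-v)=-f'_\alpha(e^v)$, this is (3).

*Proof of (4).* Let $\eta_0=U'(0)$ and $G(x)=e^{U(x)}-1-\eta_0E_\beta(x)$. We claim that $G\le\Lambda h$. Both sides vanish at $0$, and differentiation gives
$$
e^{-\beta x}(\Lambda h'-G')=(\Lambda+\beta)\,U'e^{\alpha U}E_{-\beta}(x-U)+Q,\qquad Q=\eta_0+\Lambda E_\alpha(U)-U'e^{\alpha U}.
$$
The first term has the sign of $x$, since $\Lambda+\beta\ge1$. The second can be written in two ways:
$$
Q=(\eta_0-U')+(\Lambda-\alpha U')E_\alpha(U)=(\eta_0-U')e^{\alpha U}+(\Lambda-\alpha\eta_0)E_\alpha(U).
$$
Both coefficients of $E_\alpha(U)$ are at least $\rho_+$, and $|E_\alpha(U)|\ge|U|\min(1,e^{\alpha U})$. Moreover, $U''\le\rho_+U'$ a.e., so $\operatorname{sgn}(x)(\eta_0-U')\ge-\rho_+|U|$. The first expression when $\alpha U\ge0$, and the second otherwise, show that $Q$ has the sign of $x$. This proves the claim.

Integrating gives $e^z-1\le\Lambda\,\mu(h(X))$. If $z\le0$, then (4) follows from (3). If $z>0$, then $\Lambda>0$, and (2) and (3) yield
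$$
\begin{aligned}
E_{\alpha\beta}\big(R(\mu)-R(\mathcal I(\mu))\big)&\ge e^{-\alpha z}\Big[\frac{e^z-1}\Lambda+f_\alpha(e^z)\Big]\\
&=E_{\alpha\beta}\Big(\frac z\Lambda\Big)+e^{-\alpha z}\Big(1+\frac\beta\Lambda\Big)\Big(1-\frac\alpha\Lambda\Big)f_{\alpha(1+\beta/\Lambda)}(e^z).
\end{aligned}
$$
The equality follows from $a(1-a)f_a(u)=1+a(u-1)-u^a$, and by continuity when $\alpha\in\{0,1\}$. The last term is non-negative, which proves (4). ∎

### 3.3 Convergence under a curvature condition

For $\zeta$ with $\Psi(\zeta)<\infty$, let $\zeta^+(d\theta)\propto\zeta(d\theta)e^{t_\zeta(\theta)}$. If $\zeta\ll\mu_1$ attains $\Psi^\star$, then (3) applied with $\ell(t)=t$ shows that $t_\zeta$ is $\zeta$-a.e. constant, so $\zeta^+=\zeta$. The next lemma replaces the convexity inequality used in [1].

**Lemma 2.** *Assume (H1). Let $\zeta\ll\mu$, with $\Psi(\mu)$ and $\Psi(\zeta)$ finite, and let $\delta=R(\mu)-R(\zeta)$. Then*
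$$
\zeta^+\big[E_{-\alpha}(t_\mu-\mathcal L(\mu)-\delta)\big]\ge0 .
$$

*Proof.* Let $s=\mu k/\zeta k$, and let $Q_\theta$ be the probability measure with density $k(\theta,\cdot)(p/\zeta k)^\beta e^{-\beta t_\zeta(\theta)}$. Then $e^{t_\mu-t_\zeta}$ is the power mean of order $\beta$ of $1/s$ under $Q_\theta$. It is therefore at least the power mean of order $-\alpha$.

(a) Case $\alpha\ne0$. We get $\alpha^{-1}e^{-\alpha(t_\mu-t_\zeta)}\le\alpha^{-1}Q_\theta(s^\alpha)$. Integrating against $e^{\beta t_\zeta}d\zeta$ gives $\alpha^{-1}\zeta(e^{t_\zeta}e^{-\alpha t_\mu})\le\alpha^{-1}F(\mu)$. Comparing the means of orders $1$ and $\beta$ gives $\alpha^{-1}\zeta(e^{t_\zeta})\ge\alpha^{-1}e^{\mathcal L(\zeta)}$. Hence, by (2),
$$
\alpha^{-1}\zeta^+(e^{-\alpha t_\mu})\le\alpha^{-1}F(\mu)e^{-\mathcal L(\zeta)}=\alpha^{-1}e^{-\alpha(\mathcal L(\mu)+\delta)} .
$$

(b) Case $\alpha=0$. Integrating $t_\mu\ge t_\zeta-Q_\theta(\log s)$ against $\zeta^+=e^{t_\zeta}\zeta/P$ gives $\zeta^+(t_\mu)\ge KL(\zeta^+\|\zeta)+\log P+\delta$. It remains to note that $\log P=\mathcal L(\mu)$. ∎

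Combining both lemmas with the classical telescoping of relative entropies [1, 4, 5] gives our first result.

**Theorem 1.** *Assume (H1) and (H2) with $\rho_-\ge-\alpha$. Let $\zeta\ll\mu_1$ satisfy $\Psi(\zeta)\le\Psi(\mu_1)$. Set $\delta_n=R(\mu_n)-R(\zeta)$ and*
$$
\underline\eta=\inf\big\{\ell'(t):t\in\mathsf I,\ -\alpha_+\delta_1\le t-\mathcal L(\zeta)\le\beta_+\delta_1\big\}>0 .
$$

*(i) For all $N\ge1$,*
$$
\delta_{N+1}\le\frac{KL(\zeta^+\|\mu_1)+\Lambda\delta_1}{\underline\eta N+\Lambda}.
$$

*(ii) If $\zeta=\mu^\star$ attains $\Psi^\star$, then for all $N\ge1$,*
$$
N\delta_N\le\sum_{n\ge1}\delta_n\le\frac{KL(\mu^\star\|\mu_1)+\Lambda\delta_1}{\underline\eta}.
$$

*(iii) Whether or not the infimum is attained, $\Psi(\mu_n)\downarrow\Psi^\star$.*

The proof is in Appendix A.

**Comparison with [1, Theorem 2].** That theorem assumes that $\Gamma$ is smooth, log-convex and bounded away from $0$ and $\infty$, and that $\inf(-\Gamma')>0$. These conditions force the domain of $\Gamma$, hence the gradient, to be bounded. Since $\ell'(t)=e^{\beta t}(-\log\Gamma)'(\kappa-E_\beta(t))$, together with (A2) of [1] they imply (H2) with $\rho_-=1-\alpha$. Theorem 1 therefore covers every case of that theorem. It lowers the required curvature from $1-\alpha$ to $-\alpha$, and its constants do not involve the size of the gradient.

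**Example 2.** For the Power Descent with $\alpha\ge0$, Theorem 1 gives, under (H1) alone,
$$
R(\mu_N)-R(\mu^\star)\le\Big(1+\frac{c}{\min(F(\mu_1),F(\mu^\star))}\Big)\frac{KL(\mu^\star\|\mu_1)+\max(1,\alpha)\,\delta_1}{\eta N}. \tag{5}
$$
For $c=0$ and finite $\mathsf T$, bounds of this form are due to [4, 9]. Here the shift, the parameter space and $\eta\in(0,1]$ are arbitrary.

### 3.4 Convergence without a curvature condition

For $\alpha<0$, the Power Descent does not satisfy $\rho_-\ge-\alpha$ on $\mathbb R$. The difficulty is familiar from evolutionary game theory, where convexity of the growth rate is what allows a comparison with mixed strategies [11, 12]. We overcome it under a domination assumption.

**(H3)** There are measurable functions $\underline k,\overline k:\mathsf Y\to(0,\infty)$ such that $\underline k\le k(\theta,\cdot)\le\overline k$ for all $\theta$, and $\int\overline kH\,d\nu<\infty$, where
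$$
H=\begin{cases}\max\{(\underline k/p)^{\alpha-1},(\overline k/p)^{\alpha-1}\}&\text{if }\alpha\ne1,\\ 1+\max\{|\log(\underline k/p)|,|\log(\overline k/p)|\}&\text{if }\alpha=1.\end{cases}
$$

For $\alpha<1$, this is the integrability condition (A4)(iii) of [1], which is also assumed in [2]. We do not require compactness or continuity. Following Chizat [13], we measure the difficulty of the problem by
$$
\mathcal E_N=\inf_{\xi\ll\mu_1}\Big\{\Psi(\xi)-\Psi^\star+\frac{1+KL(\xi\|\mu_1)}N\Big\}.
$$

**Theorem 2.** *Let $\alpha\in\mathbb R$ and assume (H1), (H2) and (H3).*

*(i) The gradients $b_{\mu_n}$ converge uniformly on $\mathsf T$, and $\Psi(\mu_n)\downarrow\Psi^\star$.*

*(ii) If $\mathcal E_N=O(N^{-r})$ for some $r>0$, then $\Psi(\mu_N)-\Psi^\star=O(\mathcal E_N)$.*

*(iii) If $\Psi^\star$ is attained at some $\mu^\star$ with $KL(\mu^\star\|\mu_1)<\infty$, then $\sum_n(\Psi(\mu_n)-\Psi^\star)<\infty$. In particular,*
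$$
\Psi(\mu_N)-\Psi^\star=o(1/N).
$$

The proof is in Appendix B. The relative entropy to a minimiser may now increase, by an amount quadratic in the centred gradient. Over a block of iterations, the average of that gradient is controlled by the relative entropy itself. Its oscillation is controlled by the decrease of $\Psi$, through an induction over time scales (Lemma 5).

**Example 3 (Finite mixtures).** Let $\mathsf T$ be finite and assume (H3). A minimiser exists and has finite relative entropy. The Power Descent thus has error $o(1/N)$ for every $\alpha\neq1$, with no linear independence assumption.

**Example 4 (Singular minimisers).** Let $\mu_1$ be uniform on a ball $\mathsf T\subset\mathbb R^d$. Assume (H3), and suppose that the functions $b_\mu$ share a Lipschitz constant. Given $\zeta$, form $\xi$ by spreading the mass at each $\theta$ uniformly over $\mathsf T\cap B(\theta,1/N)$. Then $KL(\xi\|\mu_1)\le d\log N+O(1)$, and by convexity $\Psi(\xi)-\Psi(\zeta)\le(\xi-\zeta)(b_\xi)=O(1/N)$, uniformly in $\zeta$. The error is therefore $O(\log N/N)$, even if every optimal mixing measure is discrete.

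## 4 Lower bounds

The constants in Theorem 2 depend on the model. This is unavoidable, because (5) has no analogue for any $\alpha<0$.

**Example 5.** Let $\alpha<0$ and $\mathsf T=\mathsf Y=\{0,1\}$. For small $\varepsilon>0$, put $a=\varepsilon^{\beta/|\alpha|}$ and
$$
k(0,\cdot)=(1-a,a),\quad k(1,\cdot)=(\tfrac12,\tfrac12),\quad\mu^\star=(1-\varepsilon,\varepsilon),\quad p=\mu^\star k,\quad\mu_1(\{1\})=e^{-1/\varepsilon}.
$$
As $\varepsilon\to0$, $KL(\mu^\star\|\mu_1)\to1$. As long as $\mu_n(\{1\})\le a$, we have $\mu_nk(1)\in[a,2a]$, so that
$$
2^{\alpha-\beta}+o(1)\le\alpha(\alpha-1)(\Psi(\mu_n)-\Psi^\star)\le2^{-\beta}+o(1).
$$
Meanwhile $1/2\le p/\mu_nk\le1/a$, so one step multiplies the odds of $\{1\}$ by at most $2/a$. The initial error is thus bounded, yet the error stays bounded away from zero for at least a constant times $1/(\varepsilon\log(1/\varepsilon))$ steps.

One might still hope to replace (H3) by the bounded-gradient assumption of [1, Theorem 3]. For $\alpha<1$, define
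$$
\varsigma_\alpha=\inf_{\gamma>0}\frac{1+\gamma}\beta\log\Big(1+\frac\beta\gamma\Big).
$$
As $\gamma\to\infty$, the expression equals $1+(1-\beta/2)/\gamma+O(\gamma^{-2})$. Hence $\varsigma_\alpha\le1$, with strict inequality when $\alpha<-1$. Taking $\gamma=1$ shows that $\varsigma_\alpha\to0$ as $\alpha\to-\infty$.

**Theorem 3.** *Let $\alpha<1$, $\eta\in(0,1]$, $\kappa\le0$ and $\varsigma>\varsigma_\alpha$. There exist a model satisfying (H1) and $\sup_{\mu,\theta}|b_\mu(\theta)|<\infty$, an initial measure $\mu_1$, and a minimiser $\mu^\star$ with $d\mu^\star/d\mu_1$ bounded, such that the Power Descent satisfies*
$$
\inf_{N\ge1}N^{\varsigma}\,\big(\Psi(\mu_N)-\Psi^\star\big)>0 .
$$

The proof is in Appendix C. It follows that the exponent in (5) is optimal for $\alpha\in[0,1)$, and that [1, Theorem 3] cannot be extended to the Power Descent with $\alpha<-1$. The table collects our results for the Power Descent when $KL(\mu^\star\|\mu_1)<\infty$.

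| Range of $\alpha$ | Under (H1) | Under (H1) and (H3) |
|---|---|---|
| $\alpha\ge0$ | explicit bound (5), and $o(1/N)$ | $o(1/N)$ |
| $-1\le\alpha<0$ | no analogue of (5) | $o(1/N)$ |
| $\alpha<-1$ | $O(1/N)$ fails, even with bounded gradients | $o(1/N)$ |

## 5 Conclusion and perspectives

The $O(1/N)$ rate of the $(\alpha,\Gamma)$-descent holds under a curvature condition on the transform, or under a domination condition on the kernel. It can fail when both are dropped. Three questions are not settled here.

*Undominated kernels.* For $-1\le\alpha<0$, we do not know whether the Power Descent has error $O(1/N)$ on every fixed model with $KL(\mu^\star\|\mu_1)<\infty$.

*Constants.* Those of Theorem 2 are not explicit.

*Stochastic updates.* Our results concern the exact algorithm only.

---

**SUPPLEMENTARY MATERIAL**

## A Proof of Theorem 1

(i) We may assume that $\delta_{N+1}\ge0$. For $n\le N$, let $a_n=\mathcal L(\mu_n)+\delta_n$. By Lemma 2, $t_{\mu_n}\ge a_n$ on a set of positive $\zeta^+$-measure, so $a_n\in\mathsf I$. Since $\rho_-\ge-\alpha$, the function $\ell'(t)e^{\alpha t}$ is non-decreasing. Therefore
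$$
\ell(t)\ge\ell(a_n)+\ell'(a_n)E_{-\alpha}(t-a_n),\qquad t\in\mathsf I,
$$
and Lemma 2 gives $\zeta^+(\ell(t_{\mu_n}))\ge\ell(a_n)$.

By (2), $[\mathcal L(\mu_n),a_n]=[\mathcal L(\zeta)-\alpha\delta_n,\mathcal L(\zeta)+\beta\delta_n]$, so $\ell(a_n)-\ell(\mathcal L(\mu_n))\ge\underline\eta\delta_n$. With (4), this yields
$$
\zeta^+\Big(\log\frac{d\mu_{n+1}}{d\mu_n}\Big)\ge\underline\eta\,\delta_n-\Lambda(\delta_n-\delta_{n+1}).
$$
Summing, and using $\zeta^+(\log\frac{d\mu_{N+1}}{d\mu_1})\le KL(\zeta^+\|\mu_1)$, we get
$$
\underline\eta\sum_{n=1}^N\delta_n+\Lambda\delta_{N+1}\le KL(\zeta^+\|\mu_1)+\Lambda\delta_1 . \tag{6}
$$
The sequence $(\delta_n)$ is non-increasing, and (i) follows.

(ii) This follows from (6), since $\zeta^+=\mu^\star$ and $\delta_n\ge0$ for all $n$.

(iii) It suffices to show that $\lim_n\Psi(\mu_n)\le\Psi(\zeta)$ for every $\zeta$ as in the statement.

(a) Case $\alpha>0$. Let $S=\{d\zeta^+/d\mu_1\le M\}$, $\xi=\zeta^+(\cdot\mid S)$ and $\varepsilon=-\alpha^{-1}\log\zeta^+(S)$. Since $\xi\le e^{\alpha\varepsilon}\zeta^+$, Lemma 2 holds with $(\xi,\delta-\varepsilon)$ in place of $(\zeta^+,\delta)$. If $\lim\delta_n>\varepsilon$, the argument above gives $\sum_n(\delta_n-\varepsilon)<\infty$, which is absurd. Now let $M\to\infty$.

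(b) Case $\alpha\le0$. For $\varepsilon\in(0,1)$, let $\zeta_M=(1-\varepsilon)\,\zeta(\cdot\mid d\zeta/d\mu_1\le M)+\varepsilon\mu_1$. We have $f_\alpha(v)\le f_\alpha(v_0)+v$ for $v\ge v_0$. Taking $v_0=\varepsilon\mu_1k/p$, dominated convergence and convexity give $\lim_M\Psi(\zeta_M)\le(1-\varepsilon)\Psi(\zeta)+\varepsilon\Psi(\mu_1)$.

Next, $KL(\zeta_M^+\|\zeta_M)$ is finite. For $\alpha<0$, this holds because $e^{t_{\zeta_M}}\in L^\beta(\zeta_M)$ with $\beta>1$. For $\alpha=0$, Jensen's inequality gives $\zeta_M(t_{\zeta_M}e^{t_{\zeta_M}})\le\int p\log(p/\zeta_Mk)\,d\nu<\infty$. As $d\zeta_M/d\mu_1$ is bounded, $KL(\zeta_M^+\|\mu_1)<\infty$, and (i) gives $\lim_n\Psi(\mu_n)\le\Psi(\zeta_M)$. Let $M\to\infty$, then $\varepsilon\to0$. ∎

## B Proof of Theorem 2

In this appendix, $C$ denotes a finite constant that may change from line to line. It depends only on $\alpha$, $\ell$, the model and $\mu_1$. Set
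$$
B_\mu=b_\mu-\mu(b_\mu),\qquad D(\xi|\mu)=\Psi(\xi)-\Psi(\mu)-\xi(B_\mu)\ge0 .
$$
An index $n$ refers to $\mu_n$. In particular $U_n$ denotes the function $U(X)$ of Lemma 1. We write $d_n=\Psi_n-\Psi_{n+1}$ and $w_n=\log(d\mu_{n+1}/d\mu_n)=U_n-z_n$.

### B.1 Preliminary estimates

Under (H3), $t_\mu(\theta)$ stays in a fixed compact interval. Hence $b_\mu$ is uniformly bounded, and so is $\Psi$, because $\Psi(\mu)\le\Psi(\mu_1)+(\mu-\mu_1)(b_\mu)$.

On this range, $\ell'$ is bounded below. In the notation of Lemma 1, we thus have $h(x)\ge x^2/C$, $|G(x)|\le Cx^2$ and $B_\mu=-F(\mu)E_\beta(X)$. From (3) and $e^z-1=\mu(G(X))$, we deduce that for every $\mu$,
$$
\mu(B_\mu^2)+|z|\le C\,[\Psi(\mu)-\Psi(\mathcal I(\mu))]. \tag{7}
$$
Let $\varphi_n=\ell'(\mathcal L(\mu_n))/F(\mu_n)\in[1/C,C]$. By Taylor's formula, (1) and (7), we have $\mu_1$-a.e.
$$
|w_n+\varphi_nB_n|\le C(B_n^2+d_n),\qquad|B_n|\le C(|w_n|+d_n), \tag{8}
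$$
$$
|w_n-w_{n'}|\le C\big(|b_n-b_{n'}|+|\Psi_n-\Psi_{n'}|+d_n+d_{n'}\big). \tag{9}
$$

**Lemma 3.** *For every $\varepsilon>0$ there are $A<\infty$ and bounded functions $(g_\mu)$ on $\mathsf T$ with the following property. For all $\mu,\xi\in\mathrm M_1(\mathsf T)$, the remainder $r=(b_\mu-b_\xi)-(g_\mu-g_\xi)$ satisfies*
$$
\|g_\mu-g_\xi\|_\infty^2\le A\,D(\xi|\mu),\qquad\xi(r^2)\le\varepsilon D(\xi|\mu),\qquad\|r\|_\infty\le\varepsilon .
$$

*Proof.* Let $s=\mu k/\xi k$, $W=(\xi k/p)^{\alpha-1}$ and $\psi(s)=\int_1^s(x-1)x^{\alpha-2}dx$. Then
$$
D(\xi|\mu)=\int\xi k\,W\psi(s)\,d\nu,\qquad f_\alpha'(\mu k/p)-f_\alpha'(\xi k/p)=Wf'_\alpha(s).
$$
We have $f_\alpha'(s)^2\le C(1+|f_\alpha'(s)|)\psi(s)$. Indeed, both sides are of order $(s-1)^2$ on $[1/2,2]$, and $|f_\alpha'|\le C\psi$ elsewhere. Also $W(1+|f'_\alpha(s)|)\le CH$. For measurable $S\subset\mathsf Y$, the Cauchy–Schwarz inequality gives
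$$
\Big(\int_Sk(\theta,\cdot)Wf_\alpha'(s)\,d\nu\Big)^2\le C\int_S\overline kH\,d\nu\ \int_Sk(\theta,\cdot)W\psi(s)\,d\nu .
$$
Let $\mathsf Y_j=\{\overline k\le j\underline k\}$ and $g_\mu(\theta)=\int_{\mathsf Y_j}k(\theta,\cdot)f_\alpha'(\mu k/p)\,d\nu$. On $\mathsf Y_j$ we have $k(\theta,\cdot)\le j\,\xi k$, which gives the first bound.

Let $\varepsilon_j=\int_{\mathsf Y_j^c}\overline kH\,d\nu$. Taking $S=\mathsf Y_j^c$ and integrating against $\xi$ gives $\xi(r^2)\le C\varepsilon_jD(\xi|\mu)$. Directly, $\|r\|_\infty\le C\varepsilon_j$. Since $\varepsilon_j\to0$, it suffices to take $j$ large. ∎

### B.2 Relative entropy over a block of iterations

**Lemma 4.** *There is $\varepsilon_0>0$ such that the following holds when $\varepsilon\le\varepsilon_0$ in Lemma 3. Let $KL(\xi\|\mu_1)<\infty$ and $a,m\ge1$. Set*
$$
K_n=KL(\xi\|\mu_n),\qquad D_n=D(\xi|\mu_n),\qquad e_n=\xi(B_\xi^2)+d_n+(\Psi_n-\Psi(\xi))^2,
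$$
$$
\omega=\max_{a\le n<a+m}\|g_n-g_\xi\|_\infty,\qquad\mathrm{osc}=\max_{a\le n,n'\le a+m}\|g_n-g_{n'}\|_\infty .
$$
*Then, with sums over $a\le n<a+m$,*
$$
K_{a+m}-K_a+\sum\varphi_n\big(\Psi_n-\Psi(\xi)+\tfrac12D_n\big)\le C\Big[\big(\tfrac1m+\omega\big)(K_a+K_{a+m})+m\,\mathrm{osc}^2+\sum e_n\Big].
$$

*Proof.* Each $K_n$ is finite, since the $w_n$ are bounded. By (8),
$$
K_{n+1}-K_n=-\xi(w_n)\le-\varphi_n(\Psi_n-\Psi(\xi)+D_n)+C(\xi(B_n^2)+d_n). \tag{10}
$$
It remains to bound $\sum\xi(B_n^2)$. Let $y_n=g_n-g_\xi$ and
$$
r_n=|b_n-b_\xi-y_n|+|B_\xi|+|\Psi_n-\Psi(\xi)|+d_n .
$$
By (1), $|B_n-y_n|\le Cr_n$. By Lemma 3, $\xi(r_n^2)\le C(\varepsilon D_n+e_n)$.

Let $\bar w$ and $\bar r$ be the averages of $w_n$ and $r_n$ over the block. By (8) and (9), $|y_n|\le C(|\bar w|+\mathrm{osc}+r_n+\bar r)$. Since also $|y_n|\le\omega$, we obtain
$$
|B_n|\le C\big(\min(|\bar w|,\omega)+\mathrm{osc}+r_n+\bar r\big). \tag{11}
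$$
Now $\bar w=(v_{a+m}-v_a)/m$ $\xi$-a.e., where $v_n=-\log(d\xi/d\mu_n)$. Since $\xi(e^{v_n})\le1$,
$$
\xi\big(\min(v_n^2,|v_n|)\big)\le C\,\xi(e^{v_n}-1-v_n)\le CK_n .
$$
Moreover, $\min(2|v|/m,\omega)^2\le\frac4m(\frac1m+\omega)\min(v^2,|v|)$ for every real $v$. Hence
$$
m\,\xi\big(\min(|\bar w|,\omega)^2\big)\le C\big(\tfrac1m+\omega\big)(K_a+K_{a+m}).
$$
Square (11), integrate against $\xi$, sum over the block and insert the result in (10). The term $C\varepsilon\sum D_n$ is absorbed on the left once $C\varepsilon_0\le\frac12\inf_n\varphi_n$. This choice is possible because $C$ does not depend on $\varepsilon$. ∎

### B.3 An induction over time scales

**Lemma 5.** *For every $\varepsilon\le\varepsilon_0$ there are $M$ and $n_0$ such that*
$$
\|g_{n+\tau}-g_n\|_\infty^2\le M(\Psi_n-\Psi_{n+5\tau})\qquad\text{for all }n\ge n_0,\ \tau\ge1 .
$$

*Proof.* By (7) and (8), $D(\mu_{n+1}|\mu_n)\le|\mu_n((e^{w_n}-1)B_n)|\le Cd_n$. Lemma 3 and the Cauchy–Schwarz inequality then give
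$$
\|g_{n+\tau}-g_n\|_\infty^2\le C_0A\tau(\Psi_n-\Psi_{n+\tau}). \tag{12}
$$
We remove the factor $\tau$ by strong induction on $\tau$. The parameters $L\ge12$, $\tau_0\ge L$, $M\ge C_0A\tau_0$ and $n_0$ will be fixed at the end. By (12), the claim holds for $\tau\le\tau_0$.

Let $\tau>\tau_0$, $s\ge n_0$ and $\Theta=\Psi_s-\Psi_{s+4\tau}$. Put $m=\lceil2\tau/L\rceil$, so that $2\tau\le Lm\le3\tau$ and $4m\le\tau$. We apply Lemma 4 with $\xi=\mu_s$ to the $L$ blocks starting at $a_j=s+jm$, $0\le j<L$.

By the induction hypothesis, $\mathrm{osc}_j^2\le M(\Psi_{a_j}-\Psi_{a_j+5m})$. Therefore
$$
\sum_j\mathrm{osc}_j^2\le5M\Theta,\qquad\omega_j\le\sum_i\mathrm{osc}_i\le\sqrt{5LM\Theta}.
$$
We also have $K_s=0$, and on these blocks $\Psi(\xi)-\Psi_u\le\Theta$ and, by (7), $e_u\le C\Theta$. Suppose that, with the constant $C$ of Lemma 4,
$$
C\big(1/m+\sqrt{5LM\Theta}\big)\le1/(4L). \tag{13}
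$$
Summing over the first $J\le L$ blocks gives
$$
K_{a_J}+\frac1C\sum_{s\le u<a_J}D(\mu_s|\mu_u)\le\frac12\max_{j\le L}K_{a_j}+C(mM+\tau)\Theta .
$$
Maximising over $J$ bounds $\max_jK_{a_j}$ by $2C(mM+\tau)\Theta$. Taking $J=L$ then yields
$$
\sum_{s\le u<s+2\tau}D(\mu_s|\mu_u)\le C\tau(1+M/L)(\Psi_s-\Psi_{s+4\tau}).
$$
We use this for $s=n$ and $s=n+\tau$. By Lemma 3,
$$
\begin{aligned}
\|g_{n+\tau}-g_n\|_\infty^2&\le\frac{2A}\tau\sum_{n+\tau\le u<n+2\tau}\big[D(\mu_n|\mu_u)+D(\mu_{n+\tau}|\mu_u)\big]\\
&\le C_1A(1+M/L)(\Psi_n-\Psi_{n+5\tau}),
\end{aligned}
$$
where $C_1$ does not depend on $L$, $\tau_0$, $M$ or $n_0$. We now choose, in this order:

1. an integer $L\ge\max(12,2C_1A)$;
2. $\tau_0\ge L$ such that $C/m\le1/(8L)$ whenever $\tau>\tau_0$;
3. $M\ge\max(C_0A\tau_0,2C_1A)$;
4. $n_0$ such that (13) holds, which is possible because $\Theta\le\Psi_{n_0}-\lim_n\Psi_n$.

Then $C_1A(1+M/L)\le M$, and the induction is complete. ∎

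### B.4 End of the proof

**Proof of (i).** By Lemma 5, $(g_n)$ is uniformly Cauchy for every $\varepsilon\le\varepsilon_0$. By the last bound in Lemma 3, so is $(b_n)$. Thus $B_n\to B_\infty$ uniformly, and $z_n\to0$ by (7).

We conclude with the growth argument of [1, Theorem 4]. Let $c'>0$. On $\{B_\infty<-c'\}$, the functions $w_n$ are eventually bounded below by a positive constant. The $\mu_n$-mass of this set would then grow geometrically, unless it is $\mu_1$-null. Hence $B_\infty\ge0$ $\mu_1$-a.e. For $\zeta\ll\mu_1$, we get $\Psi_n-\Psi(\zeta)\le-\zeta(B_n)\to-\zeta(B_\infty)\le0$.

**Proof of (ii) and (iii).** Fix $\varepsilon=\varepsilon_0$ and take $\xi$ with $K_1=KL(\xi\|\mu_1)<\infty$. Write $\Delta_n=\Psi_n-\Psi^\star$, $\Delta_\xi=\Psi(\xi)-\Psi^\star$ and $S_a=\sum_{n<a}\Delta_n$. For $\bar\mu=(\mu_n+\xi)/2$,
$$
D(\mu_n|\bar\mu)+D(\xi|\bar\mu)=\Psi_n+\Psi(\xi)-2\Psi(\bar\mu)\le\Delta_n+\Delta_\xi ,
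$$
so $\|g_n-g_\xi\|_\infty^2\le2A(\Delta_n+\Delta_\xi)$. By (7), $e_n\le C\Delta_\xi+d_n+2\Delta_n^2$.

Let $\gamma\in(0,1/10]$ and $a_0\ge\max(n_0,1/\gamma)$. Define blocks by $m_j=\lceil\gamma a_j\rceil$ and $a_{j+1}=a_j+m_j$. Each integer $u$ lies in at most five of the intervals $[a_j,a_j+5m_j)\subset[a_j,2a_j)$, and for those $j$ we have $m_j\le2\gamma u$. Lemma 5 and summation by parts give
$$
\sum_{j<J}m_j\,\mathrm{osc}_j^2\le10\gamma M\sum_{u\le2a_{J-1}}u\,d_u\le10\gamma M\sum_{u\le2a_{J-1}}\Delta_u\le20\gamma MS_{a_J}.
$$
Let $\lambda_j=C\big(1/m_j+\sqrt{2A(\Delta_{a_j}+\Delta_\xi)}\big)$ and $\underline\varphi=\inf_n\varphi_n$. Summing Lemma 4 over $j<J$, we obtain
$$
\begin{aligned}
K_{a_J}+\underline\varphi(S_{a_J}-S_{a_0})\le{}& K_{a_0}+\sum_{j<J}\lambda_j(K_{a_j}+K_{a_{j+1}})\\
&+C(\gamma M+\Delta_{a_0})S_{a_J}+C(1+a_J\Delta_\xi).
\end{aligned}
$$
By (i), we can fix $\gamma$, then $a_0$, then $\Delta^\circ>0$, so that $C(\gamma M+\Delta_{a_0})\le\underline\varphi/2$, and so that all $\lambda_j\le1/2$ whenever $\Delta_\xi\le\Delta^\circ$. Note also that $K_{a_0}\le K_1+Ca_0$. The discrete Gronwall lemma then gives
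$$
S_{a_J}\le C'(1+K_1+a_J\Delta_\xi)\exp\Big(4\sum_{j<J}\lambda_j\Big),
$$
with $C'$ independent of $\xi$ and $J$. The $a_j$ grow geometrically and $a_{j+1}\le2a_j$. After enlarging $C'$, we therefore have, for $N\ge a_0$ and $\Delta_\xi\le\Delta^\circ$,
$$
N\Delta_N\le\sum_{n\le N}\Delta_n\le C'(1+K_1+N\Delta_\xi)\exp\Big(C'\sum_{j:\,a_j\le N}\sqrt{\Delta_{a_j}}+C'\sqrt{\Delta_\xi}\,\log N\Big). \tag{14}
$$

Assume that $\mathcal E_N=O(N^{-r})$, and choose $\xi=\xi_N$ attaining $\mathcal E_N$ up to a factor $2$. By (i), the exponential in (14) is $N^{o(1)}$, so $\Delta_N=O(N^{-r/2})$. This in turn shows that the exponential is bounded, and (ii) follows.

Under the assumption of (iii), $\mathcal E_N=O(1/N)$, so (ii) applies. Taking $\xi=\mu^\star$ in (14) then shows that $\sum_n\Delta_n<\infty$. As $(\Delta_n)$ is non-increasing, $N\Delta_N\to0$. ∎

## C Proof of Theorem 3

The model has one diffuse component, indexed by $0$, and infinitely many localised ones. The diffuse component over-covers the tail of the target. The localised components in that tail therefore shrink for a long time before they can grow and replace it.

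**Step 1: the model.** Since $\varsigma>\varsigma_\alpha$, we can choose $\gamma,\sigma>0$ and $\lambda$ with $\sigma(1+\gamma)=\varsigma$ and $(1+\beta/\gamma)^{1/\beta}<\lambda<e^\sigma$. Let
$$
\Phi(v)=\log\Big[2^{\beta+2}\varepsilon+\Big(\frac{\lambda v^\sigma}{1-2\varepsilon}\Big)^\beta\Big].
$$
Fix $\varepsilon\in(0,1/8]$ so small that $\varepsilon\lambda\le1-1/\lambda$, $(2-\varepsilon)^{-\beta}+3\varepsilon<1$, and
$$
\int_0^1\Phi(v)\,dv\le0,\qquad\int_0^\lambda(3\varepsilon+1/v)^{-\beta}\,\frac{\gamma v^{\gamma-1}}{\lambda^\gamma}\,dv>1. \tag{15}
$$
This is possible because, as $\varepsilon\to0$, the two integrals tend to $\beta(\log\lambda-\sigma)<0$ and $\lambda^\beta\gamma/(\gamma+\beta)>1$.

Let $\mathsf Y=\{1,2,\dots\}$ with the counting measure, and $\mathsf T=\{0\}\cup\mathsf Y$. Put $e_i=1/(i(i+1))$, $\vartheta_i=a\,i^{-1/\gamma}$ and $m_i=\vartheta_ie_i$, with $a$ such that $\sum_im_i=1$. Define
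$$
k(0,\cdot)=(1-\varepsilon)e+\varepsilon m,\qquad k(i,\cdot)=(1-\varepsilon)\mathbf 1_{\{i\}}+\varepsilon m,\qquad p=Pm,
$$
with $P$ so large that $cP^{-\beta}\le\varepsilon$. Since $\mu k\ge\varepsilon m$ for every $\mu$, the gradients are uniformly bounded. The measure $\mu^\star=\sum_im_i\delta_i$ satisfies $\mu^\star k=m$. With $s_i=\mu k(i)/m_i$, we have
$$
\Psi(\mu)-\Psi(\mu^\star)=P^\beta\sum_im_if_\alpha(s_i)\ge0. \tag{16}
$$

We write $\mu_n(\{0\})=u_ny_n$ and $\mu_n(\{i\})=u_nm_ix_{n,i}$, where the scale $u_n$ is defined below. For a small $y_1>0$, let $x_{1,i}=\varepsilon^{1+\eta/\beta}$ if $\vartheta_i\le\lambda y_1$, and $x_{1,i}=1-y_1/\vartheta_i$ otherwise. Let $u_1$ normalise $\mu_1$. Then $d\mu^\star/d\mu_1$ is bounded.

**Step 2: the recursion.** Let $W(v)=(\varepsilon+(1-\varepsilon)v)^{-\beta}$ and $\chi_n=\varepsilon\sum_im_is_{n,i}^{-\beta}+cP^{-\beta}$. Note that $s_{n,i}^{-\beta}=W(u_n(x_{n,i}+y_n/\vartheta_i))$. One step multiplies the masses of $i$ and of $0$ respectively by
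$$
Z_n^{-1}\big[(1-\varepsilon)s_{n,i}^{-\beta}+\chi_n\big]^{\eta/\beta}\quad\text{and}\quad Z_n^{-1}\Big[(1-\varepsilon)\sum_ie_is_{n,i}^{-\beta}+\chi_n\Big]^{\eta/\beta},
$$
where $Z_n$ normalises. Define $u_{n+1}=u_nZ_n^{-1}[(1-\varepsilon)W(u_n)+\chi_n]^{\eta/\beta}$. Then
$$
\begin{aligned}
x_{n+1,i}&=x_{n,i}\big[\pi_n+(1-\pi_n)V_n(x_{n,i}+y_n/\vartheta_i)\big]^{\eta/\beta},\\
y_{n+1}&=y_n\Big[\pi_n+(1-\pi_n)\sum_ie_iV_n(x_{n,i}+y_n/\vartheta_i)\Big]^{\eta/\beta},
\end{aligned} \tag{17}
$$
where
$$
V_n(v)=(\varepsilon_n+(1-\varepsilon_n)v)^{-\beta},\qquad\varepsilon_n=\frac\varepsilon{\varepsilon+(1-\varepsilon)u_n},\qquad\pi_n=\frac{\chi_n}{(1-\varepsilon)W(u_n)+\chi_n}.
$$
Hold $\varepsilon_n$ and $\pi_n$ fixed. Because $\eta\le1$, the first right-hand side in (17) is non-decreasing in $x_{n,i}$ and non-increasing in $y_n$. The second is non-decreasing in $y_n$ and non-increasing in each $x_{n,i}$. Since $V_n(1)=1$, it follows by induction that $x_{n,i}\le1$.

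**Step 3: bounds on the coefficients.** As $y_1\to0$, we have $u_1\to1$ and $\mu_1\to\mu^\star$ in total variation. Since $f_\alpha$ is Lipschitz on $[\varepsilon,\infty)$, $\Psi(\mu_1)\to\Psi(\mu^\star)$. For every $\delta>0$ there is $C_\delta$ such that $|s-1|\le\delta+C_\delta f_\alpha(s)$. Monotonicity of the descent and (16) therefore give
$$
\sup_n\sum_im_i|s_{n,i}-1|\to0\qquad\text{as }y_1\to0 .
$$
For $y_1$ small, this has three consequences, valid for all $n$.

- $\mu_n(\{0\})\le1/2$. Otherwise $s_{n,i}\ge3$ on the fixed set $\{\vartheta_i\le1/8\}$.
- $\chi_n\le3\varepsilon$, because $s\mapsto s^{-\beta}$ is Lipschitz on $[\varepsilon,\infty)$.
- $Z_n^{\beta/\eta}\ge W(2)+3\varepsilon$. Indeed, the right-hand side is less than $1$, and $Z_n\ge\mu_n(G_n^{\eta/\beta})$ for $G_n=\sum_ik(\cdot,i)s_{n,i}^{-\beta}$. Moreover, $\mu_n|G_n-1|\le\sum_im_is_{n,i}|s_{n,i}^{-\beta}-1|\to0$ uniformly in $n$.

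The first point and $x_{n,i}\le1$ give $u_n\ge1/2$. The other two, with the monotonicity of $u\mapsto u[(1-\varepsilon)W(u)+\chi_n]^{\eta/\beta}$, give $u_n\le2$ by induction. Hence $\varepsilon_n\le2\varepsilon$ and $\pi_n\le2^{\beta+2}\varepsilon$.

**Step 4: a barrier.** Let $\underline y_n=y_1n^{-\sigma}$. Set $\overline x_{n,i}=\varepsilon$ if $\vartheta_i\le\lambda\underline y_n$, and $\overline x_{n,i}=1-\underline y_n/\vartheta_i$ otherwise. We claim that $y_n\ge\underline y_n$ and $x_{n,i}\le\overline x_{n,i}$ for all $n$ and $i$. This holds for $n=1$. Assume it up to time $n$, and use (17).

(a) If $\vartheta_i>\lambda\underline y_n$, then $\overline x_{n,i}+\underline y_n/\vartheta_i=1$. So $x_{n+1,i}\le\overline x_{n,i}\le\overline x_{n+1,i}$.

(b) If $\lambda\underline y_{n+1}<\vartheta_i\le\lambda\underline y_n$, then $V_n(1/\lambda)\le\lambda^\beta$ gives $x_{n+1,i}\le\varepsilon\lambda\le1-1/\lambda\le\overline x_{n+1,i}$.

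(c) If $\vartheta_i\le\lambda\underline y_{n+1}$, then $y_j/\vartheta_i\ge\lambda^{-1}((n+1)/j)^\sigma$ for all $j\le n$. As $\Phi$ is increasing, (15) gives
$$
\log\frac{x_{n+1,i}}{x_{1,i}}\le\frac\eta\beta\sum_{j=1}^n\Phi\Big(\frac j{n+1}\Big)\le\frac\eta\beta\Big[(n+1)\int_0^1\Phi-\Phi(0)\Big]\le\frac\eta\beta\log\frac1\varepsilon .
$$
So $x_{n+1,i}\le\varepsilon$.

It remains to treat $y_{n+1}$. The quantity $V_n(\overline x_{n,i}+\underline y_n/\vartheta_i)$ equals $1$ if $\vartheta_i>\lambda\underline y_n$, and is at least $(3\varepsilon+\underline y_n/\vartheta_i)^{-\beta}$ otherwise. Furthermore,
$$
\sum_{i:\,\vartheta_i\le r}e_i=\frac1{\lceil(a/r)^\gamma\rceil}\sim(r/a)^\gamma\qquad(r\to0). \tag{18}
$$
Hence, under $e$, the law of $\vartheta_i/y$ given $\vartheta_i\le\lambda y$ converges weakly as $y\to0$ to the density $\gamma v^{\gamma-1}/\lambda^\gamma$ on $(0,\lambda)$. By (15), for $y_1$ small we have $\sum_ie_iV_n(\overline x_{n,i}+\underline y_n/\vartheta_i)\ge1$ for every $n$. Thus $y_{n+1}\ge\underline y_n\ge\underline y_{n+1}$, and the claim is proved.

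**Step 5: conclusion.** If $\vartheta_i\le\underline y_n/8$, then $s_{n,i}\ge\underline y_n/(4\vartheta_i)\ge2$. By convexity, $f_\alpha(s)\ge f_\alpha(2)s/2$ for $s\ge2$. From (16) and (18), there is $c'>0$ such that for all $n$,
$$
\Psi(\mu_n)-\Psi^\star\ge\frac{P^\beta f_\alpha(2)}8\ \underline y_n\sum_{i:\,\vartheta_i\le\underline y_n/8}e_i\ \ge\ c'\,n^{-\sigma(1+\gamma)}=c'\,n^{-\varsigma}.\qquad∎
$$

## References

[1] K. Daudel, R. Douc and F. Portier. Infinite-dimensional gradient-based descent for alpha-divergence minimisation. *Ann. Statist.* 49, 2021. arXiv:2005.10618.

[2] K. Daudel and R. Douc. Mixture weights optimisation for alpha-divergence variational inference. *NeurIPS*, 2021. arXiv:2106.05114.

[3] K. Daudel, R. Douc and F. Roueff. Monotonic alpha-divergence minimisation for variational inference. *J. Mach. Learn. Res.* 24, 2023. arXiv:2103.05684.

[4] S. Arimoto. Computation of random coding exponent functions. *IEEE Trans. Inform. Theory* 22, 1976.

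[5] I. Csiszár and G. Tusnády. Information geometry and alternating minimization procedures. *Statistics & Decisions*, Suppl. 1, 1984.

[6] A. N. Iusem. A short convergence proof of the EM algorithm for a specific Poisson model. *Braz. J. Probab. Stat.* 6, 1992.

[7] P.-C. Aubin-Frankowski, A. Korba and F. Léger. Mirror descent with relative smoothness in measure spaces, with application to Sinkhorn and EM. *NeurIPS*, 2022.

[8] R. Zhao. The generalized multiplicative gradient method for a class of convex optimization problems over symmetric cones. arXiv:2207.13198.

[9] C.-N. Chu and Y.-H. Li. Multiplicative gradient method for log-homogeneous optimization: a unified mirror-descent framework. arXiv:2610.16335, 2026.

[10] Y. Yu. Monotonic convergence of a general algorithm for computing optimal designs. *Ann. Statist.* 38, 2010.

[11] J. Hofbauer and J. W. Weibull. Evolutionary selection against dominated strategies. *J. Econom. Theory* 71, 1996.

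[12] Y. Viossat. Deterministic monotone dynamics and dominated strategies. arXiv:1110.6246.

[13] L. Chizat. Convergence rates of gradient methods for convex optimization in the space of measures. *Open J. Math. Optim.* 3, 2022.

[14] Y. Li and R. E. Turner. Rényi divergence variational inference. *NeurIPS*, 2016.
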